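\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Fn}{\mathbb{F}_2^n}
\newcommand{\OO}{\tilde{O}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bias}{\mathrm{bias}}

\begin{document}

\title{A Short Proof for the Relative Exponential Time Complexity of Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traxler showed that the satisfying assignments of a CNF can be counted approximately in essentially the exponential time needed to decide satisfiability. He also bounded the approximation ratio of two practical algorithms based on short parity constraints. We give a short, self-contained proof of these results.

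We add constraints one at a time and stop as soon as few solutions remain. The rescaled number of solutions is then a martingale, and its variance is controlled by the effect of a single constraint on a large set. Only the inequalities of Jensen, Markov and Chebyshev are needed.
\end{abstract}

\section{Introduction}

We give a new proof of the main theorem of Traxler \cite{Traxler12} on approximately counting the solutions of a CNF. The method behind it is hashing, as introduced by Stockmeyer \cite{Stockmeyer85}: $l$ random parity constraints should leave a $2^{-l}$ fraction of the solutions, and a SAT-oracle can inspect what is left. For long parities this follows from pairwise independence, as in the Left-Over Hashing Lemma \cite{ILL89}. To avoid new variables, however, the parities have to be short, and then pairwise independence is lost.

\subsection{Exponential Time Complexity}

The first part of the theorem says that approximate counting has no larger exponent than SAT. We obtain it in the following form.

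\emph{If SAT can be decided in time $\OO(2^{cn})$ and $0<\delta\leq 1$, then the number of solutions of a CNF can be estimated in time $\OO(2^{(c+\delta)n})$, with high probability, up to relative error $2^{-\alpha n}$ where $\alpha=\delta/8$.}

This contains the bound $\alpha=\Omega(\delta^2/\log(1/\delta))$ of \cite{Traxler12}. The gain comes from averaging independent estimates, an idea that Dell and Lapinskas \cite{DL21} used for $k$-CNFs. Our contribution is the proof and not the better exponent.

\subsection{A Practical Algorithm}

The rest of the theorem concerns two variants of the algorithm of Gomes et al.\ \cite{GSS06}. They add more and more short parity constraints and report the point at which the formula usually becomes unsatisfiable. One variant uses parities of at least logarithmic length, the other parities of constant length. We analyze both with the lemma that gives the first part. These two algorithms never test whether few solutions remain; for them our stopping rule exists only in the analysis.

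\subsection{Comparison to Earlier Proofs}

Earlier analyses of short parities are of two kinds. Those of the first kind treat the constraints one by one, show that each is likely to split the current set evenly, and keep track of the remaining min-entropy. This is done by Bogdanov and Rosen \cite{BR11} and by Traxler \cite{Traxler12}. For the single step Traxler proves a new inequality of hypercontractive type, and for constant length he uses the Bonami-Beckner inequality.

Those of the second kind bound the second moment for $l$ constraints at once. Pairs of solutions then contribute $(1+\theta)^l$, where $\theta$ depends on their distance, and the resulting sum has to be cut into pieces. One way is to separate close from distant pairs and estimate the volume of a Hamming ball \cite{EGSS14,ZCSE16,DL21}. Another, due to Bogdanov and Guo \cite{BG13}, is to expand $(1+\theta)^l$ and treat three ranges of powers of $\theta$, the lowest by H\"older's inequality. These are the simplest proofs we know of. Their bounds are useful only if $l$ suits the unknown number of solutions, so a counting algorithm must in addition be shown to stop at a suitable $l$.

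We let the set itself decide when to stop. Every constraint that is used then acts on a large set, and multiplies the estimate by a factor with mean $1$ and second moment at most $1+\eta$. Hence the final estimate is unbiased, and its second moment has grown by a factor of at most $(1+\eta)^l$. There is no entropy to track, no sum to split and no level to guess. Only the first power of $\theta$ has to be bounded. For this we borrow the H\"older step of \cite{BG13}; Lemma~\ref{lemma:jensen} and the first part of Lemma~\ref{lemma:rows} are their calculation for a general row distribution.

\subsection{Further related work}

Halving a set until it is small enough to be counted is the principle of Wegman's adaptive sampling \cite{Flajolet90} and of ApproxMC \cite{CMV13}. Estimators that are products of conditionally unbiased factors go back at least to Knuth \cite{Knuth75}, and \cite{DL21} also uses repeated halving to count edges in bipartite graphs. Our third hash function is a variant of the one of Calabro et al.\ \cite{CIKP08}. The finer analyses in \cite{BG13,ZCSE16,MA20} give good estimates even when only a constant number of solutions survives, which we do not attempt. The recent subexponential counting algorithms for formulas of fixed width leave the case of general CNFs open; see \cite{MIT26}.

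\section{Preliminaries}

Logarithms have base $2$, and $\OO(\cdot)$ hides factors polynomial in the input size. We identify assignments with vectors in $\Fn$ and write $|z|$ for the Hamming weight. The notation $x\sim B$ means that $x$ is uniform in $B$.

A \emph{constraint} is an equation $a\cdot x=b$ over $\mathbb{F}_2$. Its \emph{row} $a$ is drawn from a given distribution on $\Fn$, and $b$ is an independent uniform bit. Different constraints are independent. A constraint is equivalent to at most $2^{|a|}$ clauses of width $|a|$ over the original variables. Since $b$ is uniform, a fixed $x$ satisfies $l$ constraints with probability exactly $2^{-l}$.

For non-empty $B\subseteq\Fn$ let $\bias_B(a):=\E_{x\sim B}\,(-1)^{a\cdot x}$.

\begin{definition}
Let $M>0$. A row distribution is \emph{$(M,\eta)$-balanced} if $\E_a(\bias_B(a)^2)\leq\eta$ for every $B\subseteq\Fn$ with $|B|>M$.
\end{definition}

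\section{Local Hash Functions: Construction and Analysis}

Our hash functions are linear maps with independent rows, so it is enough to describe one row. The first two are those of \cite{Traxler12}.\\

\noindent\textbf{Construction of $\h$:} The entries of $a$ are independent, and each is $1$ with probability $p\leq\frac12$.\\

\noindent\textbf{Construction of $\h^c$:} The row $a$ is uniform among the vectors of weight $k$.\\

\noindent\textbf{Construction of $\h^w$:} Draw $w$ unit vectors uniformly with replacement, keep each with probability $\frac12$, and let $a$ be the sum of those kept.

\subsection{Hashing and the Fourier Transform}

The bias measures exactly how far a constraint is from halving a set:
\begin{equation}
\label{eq:step}
2\,|\{x\in B: a\cdot x=b\}|=\sum_{x\in B}\big(1+(-1)^{a\cdot x+b}\big)=|B|\,\big(1+(-1)^b\,\bias_B(a)\big).
\end{equation}
We bound it in terms of the Fourier transform $\beta(z):=\E_a\,(-1)^{a\cdot z}$ of the row distribution. By independence, $\beta(z)=(1-2p)^{|z|}$ for $\h$ and $\beta(z)=(1-|z|/n)^w$ for $\h^w$. Setting $w:=2pn$ in the first case, both satisfy
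\begin{equation}
\label{eq:decay}
|\beta(z)|\leq \mathrm{e}^{-w|z|/n}\qquad\text{for all }z\in\Fn.
\end{equation}

\subsection{Analysis of the Hash Functions}

\subsubsection{An Inequality}

A single row is handled by Jensen's inequality.

\begin{lemma}
\label{lemma:jensen}
Let $q\geq1$, $M>0$ and $V_q:=\sum_{z\in\Fn}|\beta(z)|^q$. Then the row distribution is $(M,(V_q/M)^{1/q})$-balanced.
\end{lemma}

It remains to choose $q$.

\begin{lemma}
\label{lemma:rows}
1. Let $0<w\leq n$ and $0<\gamma\leq1$. A row distribution satisfying \eqref{eq:decay} is $(2^{\gamma n},\eta)$-balanced with $\eta=2^{-w\gamma/(2\log(4/\gamma))}$.

\noindent 2. Let $m$ be a positive multiple of $k$. The rows of $\h^c$ are $(2^{n-m},\eta)$-balanced with $\eta=\big(\frac{2m}{n-k+1}\big)^{k/2}$.
\end{lemma}

\subsubsection{High-Dimensional Range}

Fix a set $A\subseteq\Fn$ of size $s$ and draw $l$ constraints. Let $A_i$ consist of the points of $A$ that satisfy the first $i$ of them. Let $\tau$ be the least $i\geq 0$ with $|A_i|\leq M$, and $\tau:=l$ if there is none. Our estimate for $s$ is
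$$Z:=2^\tau\,|A_\tau|.$$

\begin{lemma}[Main Lemma]
\label{lemma:main}
If the rows are $(M,\eta)$-balanced, then
$$\E(Z)=s\qquad\text{and}\qquad\Var(Z)\leq\big((1+\eta)^l-1\big)\,s^2.$$
If moreover $2^{l+1}M\leq s$ and $l\eta\leq\frac1{40}$, then $\Pr(A_l=\emptyset)\leq\frac18$.
\end{lemma}

\section{Complexity of Approximate Counting}

Fig.~\ref{figure:acount} shows algorithm \textsc{acount} of \cite{Traxler12}. Algorithm \textsc{acount-constant} is obtained by using $\h^c$ in place of $\h$. We call $l$ the \emph{level} and one pass through lines 4--7 a \emph{trial}.

\begin{figure}[ht]
\small
Input: a CNF $F$ with $n$ variables and an integer $k$.\vspace{5pt}\\
1. Let $p:=\frac{k+1}{2n}$ and $R:=8\lceil\log n\rceil$.\\
2. For $l=1,\dots,n+1$:\\
3. \hspace*{20pt} Do $R$ times:\\
4. \hspace*{40pt} Draw $l$ fresh constraints with rows as in $\h$.\\
5. \hspace*{40pt} If some row has weight greater than $k$, stop the trial.\\
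6. \hspace*{40pt} Write the constraints as a $k$-CNF $G$.\\
7. \hspace*{40pt} Ask the oracle about $F\wedge G$ and record the answer.\\
8. \hspace*{20pt} If more than $R/2$ of these trials recorded ``unsatisfiable'',\\
9. \hspace*{40pt} return $2^{l-1}$.\\
10. Return $0$.
\caption{Algorithm \textsc{acount}}
\label{figure:acount}
\end{figure}

\begin{theorem}
\label{theorem:main}
Let $F$ be a CNF with $n$ variables and $s$ solutions.\\

\noindent 1. \textbf{(Complexity of Approximate Counting)} Let $c>0$ and $0<\delta\leq1$, and suppose that SAT can be decided in time $\OO(2^{cn})$. Then a randomized algorithm running in time $\OO(2^{(c+\delta)n})$ computes, with probability $1-2^{-\Omega(\delta n)}$, a number $\tilde s$ with
$$(1-2^{-\delta n/8})\,s\leq\tilde s\leq(1+2^{-\delta n/8})\,s.$$

\noindent 2. \textbf{(Algorithm Analysis)} Let $s\geq1$ and $4\log(16n)\leq k+1\leq n$, and define $\kappa$ by $k+1=4\kappa\log(512\kappa)\log(16n)$. Then \textsc{acount} runs in time $O(n\log n\cdot(n^2+2^kkn+\mathrm{size}(F)))$, and with probability at least $\frac14$ its output satisfies
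$$\tfrac14\,2^{-n/\kappa}\,s\leq\tilde s\leq4\,s.$$
For constant $k\geq5$, with probability at least $\frac14$ the output of \textsc{acount-constant} satisfies
$$\tfrac14\,2^{-n+\Delta}\,s\leq\tilde s\leq4\,s,\qquad\text{where }\Delta:=\tfrac{\log n}{k}\,n^{1-4/k}.$$
\end{theorem}

For $\delta>1$ exhaustive search counts exactly within the time bound. Three points about the second part are left implicit in the statement in \cite{Traxler12}.

First, $s\geq1$ is assumed in the proof there. It is needed because the algorithms return $1$ on unsatisfiable input, a case that one extra oracle call detects.

Second, ``constant $k$'' means that $n$ is sufficiently large in terms of $k$. Some such assumption is necessary. For $n=k$ all rows of $\h^c$ coincide, so on the empty formula the output is at most $4$ with probability $1-o(1)$, while the lower bound is about $n/4$.

Third, line 5 just says ``stop'' in \cite{Traxler12}. We follow the proof there, in which a long row spoils only its own trial. Our proof also covers the reading in which the whole run is aborted, provided $\kappa\geq1$, and thus whenever the lower bound is non-trivial.\footnote{Under that reading the claim fails for $k+1=\lceil4\log(16n)\rceil$ and large $n$. A row is then too long with probability at least $n^{-1.2}$. On the empty formula, Lemma~\ref{lemma:rows} with $\gamma=0.9$ and the Main Lemma show that with probability $1-o(1)$ nothing is returned up to level $n^{3/4}$, and these levels need more than $n^{1.5}$ rows.}

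\newpage
\appendix

\begin{center}
\huge{\textbf{Appendix}}
\end{center}

\section{Proof of Lemma \ref{lemma:jensen}}

\begin{proof}
Let $|B|>M$ and let $x,y\sim B$ be independent. The sum $x+y$ takes each value with probability at most $1/|B|$. By Jensen's inequality,
$$\E_a(\bias_B(a)^2)=\E_{x,y}\,\beta(x+y)\leq\big(\E_{x,y}\,|\beta(x+y)|^q\big)^{1/q}\leq(V_q/|B|)^{1/q}.\qedhere$$
\end{proof}

\section{Proof of Lemma \ref{lemma:rows}}

\begin{proof}
1. Take $q:=\frac nw\log(4/\gamma)\geq1$. Then $|\beta(z)|^q\leq(\gamma/4)^{|z|}$, so $V_q\leq(1+\gamma/4)^n\leq2^{\gamma n/2}$. Lemma~\ref{lemma:jensen} gives $\eta=2^{-\gamma n/(2q)}$.

2. Take the even integer $q:=2m/k$. For independent rows $a_1,\dots,a_q$,
$$V_q=\sum_z\E\,(-1)^{(a_1+\dots+a_q)\cdot z}=2^n\,\Pr(a_1+\dots+a_q=0).$$
Generate each row by drawing $k$ coordinates without replacement. If the rows sum to zero, the $2m$ draws can be matched into pairs of equal values. There are $1\cdot3\cdots(2m-1)\leq m^m$ matchings. Given the past, a draw takes a prescribed value with probability at most $1/(n-k+1)$. Hence $V_q\leq2^n\big(\frac{m}{n-k+1}\big)^m$, and Lemma~\ref{lemma:jensen} with $M=2^{n-m}$ gives the claim.
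\end{proof}

\section{Proof of Lemma \ref{lemma:main}}

\begin{proof}
Let $Z_i:=2^{\min(i,\tau)}|A_{\min(i,\tau)}|$, so that $Z_0=s$ and $Z_l=Z$. Fix the first $i-1$ constraints; they determine whether $\tau<i$. If $\tau<i$ then $Z_i=Z_{i-1}$. Otherwise $|A_{i-1}|>M$, and by \eqref{eq:step} the next constraint $a\cdot x=b$ gives
$$Z_i=Z_{i-1}\,\big(1+(-1)^b\,\bias_{A_{i-1}}(a)\big).$$
As $b$ is uniform, the last factor has mean $1$ and second moment at most $1+\eta$. Thus $\E(Z)=s$ and $\E(Z^2)\leq(1+\eta)^l s^2$.

Under the additional assumptions, $A_l=\emptyset$ implies $Z\leq2^lM\leq s/2$. By Chebyshev's inequality this has probability at most $4(\mathrm{e}^{1/40}-1)<\frac18$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

\begin{proof}
Let $A$ be the set of solutions of $F$.\\

\noindent\textbf{Claim 1.} Use $\h^w$ with the constant $w:=\lceil\frac4\delta\log\frac8\delta\log\frac{32}\delta\rceil$; if $n<w$, count by exhaustive search. Let $M:=2^{\delta n/2}$ and $l:=2n$. By Lemma~\ref{lemma:rows} the rows are $(M,\delta/32)$-balanced, so the Main Lemma gives $\E(Z)=s$ and $\Var(Z)\leq2^{\delta n/8}s^2$. The algorithm outputs the mean $\tilde s$ of $N:=\lceil M\rceil$ independent samples of $Z$. By Chebyshev's inequality,
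$$\Pr\big(|\tilde s-s|>2^{-\delta n/8}s\big)\leq2^{\delta n/8}\,2^{\delta n/4}/N\leq2^{-\delta n/8}.$$

To sample $Z$, list the points of $A_0,A_1,\dots$ in turn, moving on to the next set as soon as more than $M$ points have been found. A depth-first search over partial assignments does this with $O(nM)$ SAT calls per set. Each call has $n$ variables and $O(2^wn)$ additional clauses. (A randomized SAT algorithm is repeated $O(n)$ times per call to make its error negligible.) The total time is $\OO(NM2^{cn})=\OO(2^{(c+\delta)n})$. The search determines $Z$ unless $|A_l|>M$, in which case we give up. Since $\E|A_l|\leq2^{-n}$, this happens for some sample with probability at most $N2^{-n}\leq2^{1-n/2}$.\\

\noindent\textbf{Claim 2 (both algorithms).} The time bound holds because there are $O(n\log n)$ trials, each drawing $O(n^2)$ entries and adding $O(2^kn)$ clauses of width at most $k$ to $F$.

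Ignore line 5 for now, and draw the trials of all levels in advance. Call a level \emph{negative} if more than half of its trials record ``unsatisfiable'', and \emph{early} if $2^{l+1}M\leq s$. Suppose that
\begin{equation}
\label{eq:condition}
\text{the rows are $(M,\eta)$-balanced and $l\eta\leq\tfrac1{40}$ for every early level $l$.}
\end{equation}
By the Main Lemma an early level is negative with probability at most $2^R8^{-R/2}\leq n^{-4}$. Since $n\geq5$, some early level is negative with probability less than $0.01$.

At level $L:=\lceil\log s\rceil+1\leq n+1$ the expected number of surviving solutions is at most $\frac12$, so each trial is unsatisfiable with probability at least $\frac12$. As $R\geq8$ is even, $L$ is negative with probability at least
\begin{equation}
\label{eq:majority}
\tfrac12\Big(1-2^{-R}\tbinom{R}{R/2}\Big)\geq\tfrac{93}{256}>0.36.
\end{equation}
So with probability at least $0.35$ the first negative level is at most $L$ and is not early, and then
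\begin{equation}
\label{eq:output}
s/(4M)\leq\tilde s\leq2s.
\end{equation}

\noindent\textbf{Claim 2 (constant case).} Line 5 never applies. Let $m$ be the least multiple of $k$ with $m\geq\Delta$, and take $M=2^{n-m}$ and $\eta$ from Lemma~\ref{lemma:rows}. Early levels have $l<m$, so for fixed $k$
$$l\eta\leq m\Big(\frac{2m}{n-k+1}\Big)^{k/2}=O\big(n^{-1-4/k}(\log n)^{1+k/2}\big)=o(1).$$
Thus \eqref{eq:condition} holds, and \eqref{eq:output} implies the claim.\\

\noindent\textbf{Claim 2 (non-constant case).} By Markov's inequality a row of $\h$ is too long with probability
\begin{equation}
\label{eq:long}
\Pr(|a|\geq k+1)\leq\frac{\E\,2^{|a|}}{2^{k+1}}=\frac{(1+p)^n}{2^{k+1}}\leq\Big(\frac{\sqrt{\mathrm{e}}}{2}\Big)^{k+1}\leq2^{-1.1\,(k+1)/4}.
\end{equation}

\noindent\textbf{Case $\kappa\geq1$.} Lemma~\ref{lemma:rows} with $w=k+1$ and $\gamma=1/\kappa$ gives $M=2^{n/\kappa}$ and $\eta\leq(16n)^{-2}$, so \eqref{eq:condition} holds. Here $k+1\geq36\log(16n)$, so \eqref{eq:long} is at most $(16n)^{-9}$. There are at most $R(n+1)^2\leq32n^3$ rows, so the probability that line 5 ever applies is below $0.01$. Hence \eqref{eq:output} holds with probability at least $0.34$.\\

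\noindent\textbf{Case $\kappa<1$.} The claimed lower bound is now less than $1$, and only line 5 needs care. It suffices that level $L':=\min(L+1,n+1)$ is negative, since then $1\leq\tilde s\leq4s$. By \eqref{eq:long} a trial is stopped with probability at most $(n+1)(16n)^{-1.1}\leq\frac1{16}$, as $n\geq16$. So \eqref{eq:majority} applies to $L'$ once we show that a trial at this level is satisfiable with probability at most $\frac7{16}$.

If $L'=L+1$, that probability is at most $s2^{-L'}\leq\frac14$. If $L'=n+1$, consider the $(n+1)\times n$ matrix of the constraints, and fix a subspace $W$ of codimension $2$ containing its first $n-1$ columns. The last column lies in $W$ with probability $\frac14\sum_{u\in W^\perp}(1-2p)^{|u|}\geq\frac14$. Therefore the uniform right-hand side lies in the column space with probability at most $\frac14\cdot\frac14+\frac34\cdot\frac12=\frac7{16}$.
\end{proof}

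\end{document}
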